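\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cX}{\mathcal X}
\newcommand{\sa}{\mathsf a}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\title{Stability threshold for time periodic solutions to\\ nonlinear elastic wave equations with viscoelastic terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Time periodic solutions of nonlinear elastic wave equations with viscoelastic terms are constructed in two and three dimensions for small forces of critical regularity. Their stability is proved under a low frequency condition on the time mean of the force alone. In three dimensions this replaces the $L^1$ assumption of Kagei and Takeda by $L^p$ with any $p<2$, and integrable perturbations still decay at the optimal $L^2$ rate. The exponent $2$ is sharp: for a nonlinearity of the same class, there are arbitrarily small forces in $H^m$ whose periodic solutions are unstable. The decay rates of the diffusion wave are obtained for $p<3/2$ in three dimensions and for $p<8/7$ in two dimensions. The proof combines the viscous dissipation with the local smoothing effect of elastic waves.
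\end{abstract}

\noindent
\textbf{Keywords:} nonlinear elastic wave equation, time periodic solution, stability, instability, local smoothing\\
\textbf{MSC2020:} Primary 35L72; Secondary 35B10, 35B35, 35B40

\section{Introduction}

This paper is concerned with the quasi-linear system
\begin{equation}\label{eq}
\partial_t^2u-\mu\Delta u-(\lambda+\mu)\nabla\dv u-\nu\Delta\partial_tu=F(u)+g(t),\qquad t\in\R,\ x\in\R^n,
\end{equation}
for a displacement $u(t,x)\in\R^n$, where $n=2$ or $3$. The constants satisfy $\mu>0$, $\lambda+2\mu>0$ and $\nu>0$. The nonlinear term is
\[
F(u)=\mathcal B(\nabla u,\nabla^2u)
\]
with an arbitrary real bilinear map $\mathcal B$, and the force $g$ has period $T>0$ in time. We ask how fast $g$ must decay at spatial infinity for the periodic response to be stable.

For $g=0$ and $\lambda+\mu=0$, small global solutions were studied by Ponce \cite{Ponce} and Jonov--Sideris \cite{JS}. Kagei--Takeda \cite{KT1,KT2} treated general Lam\'e constants in $\R^3$ and showed that the solutions behave like diffusion waves (cf.\ \cite{HZ,Shibata}).

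The periodic problem was solved for $n=3$ by Kagei--Takeda \cite{KT}, which is the closest earlier work. They construct a periodic solution $u_{per}$ when $g$ is small in $L^1(0,T;\dot W^{1,p_0}\cap\dot H^1\cap L^1)$. For $p_0=5/2$ they prove its stability, with the decay rates of the diffusion wave, under perturbations that are small in
\[
(\dot W^{3,5/2}\cap\dot H^3\cap\dot W^{1,1})\times(\dot W^{1,5/2}\cap H^1\cap L^1).
\]
For related equations, Celik--Kyed \cite{CK} obtained periodic solutions of the Kuznetsov equation. Deguchi \cite{D1,D2} proved the stability of stationary and periodic compressible flows in $\R^3$. Tsuda \cite{Ts} treated stationary compressible flows in $L^{n,\infty}$ for $n\ge3$, and a linear strongly damped wave equation with coefficients in $L^{n,\infty}$ for $n\ge5$. The backgrounds in these stability results have the parabolic scaling $|x|^{-1}$.

In this paper we only require $g$ to be small in $L^1(0,T;\dot B^{n/2-1}_{2,1})$ for existence. For stability we add a condition on the time mean $\bar g$, namely smallness in $\dot B^{(n-3)/2}_{2,1}$. This corresponds to the scaling $|x|^{-1/2}$ for the strain $\nabla u_{per}$. The perturbation $v=u-u_{per}$ has to be small initially only in a critical Besov norm. If $\bar g$ is small in $L^p$, and $\nabla v(0)$, $\partial_tv(0)$ belong to $L^1$ with norms of any size, our results read as follows.
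\begin{center}
\begin{tabular}{c|c|c}
 & stability and $L^2$ decay & diffusion wave decay\\ \hline
$n=3$ & $1\le p<2$: \ $\|\nabla v\|_2=O(t^{-3/4})$ & $1\le p<3/2$: \ $\|\nabla v\|_\infty=O(t^{-2})$\\
$n=2$ & $1\le p<4/3$: \ $\|\nabla v\|_2=O(t^{-1/2})$ & $1\le p<8/7$: \ $\|\nabla v\|_\infty=O(t^{-5/4})$
\end{tabular}
\end{center}
No symmetry or cancellation of the force is needed in the plane. We also prove a matching lower bound in $L^2$ for the forced problem, and we recover all the decay rates of \cite[Theorem 2.2]{KT} under weaker assumptions.

For $n=3$ the range $p<2$ cannot be enlarged. For all Lam\'e constants and $F(u)=\curl((\dv u)\partial_1u)$, stability fails for some arbitrarily small forces in $H^m$, where $m$ is as large as we like. This optimality refers to the class of all bilinear $\mathcal B$. We do not claim it for hyperelastic nonlinearities, for $n=2$, or for the last column of the table.

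The threshold has a simple heuristic explanation. A wave of frequency $h\ll1$ travels a distance $h^{-2}$ before the viscosity damps it. On the way, the strain $a=\nabla u_{per}$ can amplify it by $\exp(Ch\int|a|)$, where the integral is taken along the ray. This factor is bounded if $a$ is square integrable on lines, uniformly in the line. That holds for $a\in\dot B^{(n-1)/2}_{2,1}$, but not for general $a\in\dot H^1(\R^3)$.

To turn this into a proof we use local smoothing in the spirit of Kato \cite{Kato}. We work with the directional norms of Kenig--Ponce--Vega \cite{KPV} and Ionescu--Kenig \cite{IK}, and estimate them by Agmon's reduction to one variable \cite{Ag}. The optimal $L^2$ rate requires in addition an integration by parts in time, as in the normal form method \cite{Sh}. The critical Besov setting follows Danchin \cite{Da}, the splitting into mean and oscillating parts is as in \cite{CK}, and decay without smallness of a low frequency norm appears for fluids in Xin--Xu \cite{XX}. The counterexample amplifies a shear wave in a long thin tube. Related mechanisms underlie Mizohata's condition for Schr\"odinger type equations \cite{Mi} and the example of B\"ogli--Cuenin \cite{BC}.

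Section 2 contains the notation and the precise statements, and Section 3 collects preliminary facts. The linear estimates are proved in Section 4. Existence and regularity are shown in Section 5, stability in Section 6, the diffusion wave estimates in Section 7, and instability in Section 8.

\section{Main results}

\subsection{Notation}
Throughout, $n\in\{2,3\}$ and
\[
s_c=\frac n2-1,\qquad\theta=\frac{n-1}2,\qquad\kappa=n-\frac12,\qquad d=\frac{3n-1}4 .
\]
Thus $0\le s_c<\theta\le1$, $\kappa=n/2+\theta>1$ and $2d=n+\theta=n/2+\kappa$. We write $A\lesssim B$ for $A\le CB$. The constants $C,c>0$ may depend on $n,\lambda,\mu,\nu,T,\mathcal B$ and on fixed exponents. The norm of $L^p(\R^n)$ is $\|\cdot\|_p$.

Let $\Delta_j$, $j\in\mathbb Z$, be homogeneous Littlewood--Paley projections, with symbols supported in $2^{j-1}\le|\xi|\le2^{j+1}$. For the functions $u,v,a,f,G,\phi,\psi$ we write $f_j=\Delta_jf$ and $f_{\le j}=\sum_{k\le j}f_k$. We abbreviate $\dot B^s_{2,1}$ to $B^s$, so that $\|f\|_{B^s}=\sum_j2^{js}\|f_j\|_2$. Elements of $B^{n/2}$ are continuous and vanish at infinity.

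The subscript $per$ on a space indicates $T$-periodic functions. For such a function we put
\[
\bar f=\frac1T\int_0^Tf\,dt,\quad\tilde f=f-\bar f,\quad\|f\|_*=\Big\|\sup_t|f(t,\cdot)|\Big\|_2,\quad\|f\|_{\cA^s}=\sum_j2^{js}\|f_j\|_* .
\]
The force is measured by
\[
[g]=\|g\|_{L^1(0,T;B^{s_c})},\qquad[g]_\sigma=[g]+\|\bar g\|_{B^{\sigma-1}} .
\]
By interpolation, $[g]_\theta\lesssim[g]_\sigma$ for $\sigma\le\theta$. Perturbations are measured by
\[
\|(\phi,\psi)\|_{E^s}=\sum_jm_j^s\big(\|\psi_j\|_2+(2^j+4^j)\|\phi_j\|_2\big),\qquad
m_j^s=\begin{cases}2^{js},&j\le0,\\2^{js_c},&j>0.\end{cases}
\]
The basic space is $E=E^{s_c}=(B^{n/2}\cap B^{n/2+1})\times B^{n/2-1}$. Note that
\[
\|\nabla\phi\|_2+\|\psi\|_2\lesssim\|(\phi,\psi)\|_{E^0},\qquad
\|\nabla\phi\|_\infty+\|\nabla^2\phi\|_2\lesssim\|(\phi,\psi)\|_{E^\theta}\le\|(\phi,\psi)\|_E .
\]

On a time interval $I$ we write $L^rL^q=L^r(I;L^q(\R^n))$ and $L^q_xL^2_t=L^q(\R^n;L^2(I))$. For $1\le i\le n$ we let $x'$ denote the variables other than $x_i$, and set
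\[
L^q_{(i)}=L^q\big(\R_{x_i};L^2(I\times\R^{n-1}_{x'})\big).
\]

\subsection{Formulation of the problem}
Put $\cL=-\mu\Delta-(\lambda+\mu)\nabla\dv$ and $\cP=\partial_t^2+\cL-\nu\Delta\partial_t$. The Helmholtz projections split $\cP$ into the scalar operators
\begin{equation}\label{scalar}
\partial_t^2-\alpha^2\Delta-\nu\Delta\partial_t,\qquad\alpha\in\{\sqrt{\lambda+2\mu},\sqrt\mu\}.
\end{equation}
Let $K(t)\psi$ solve $\cP v=0$ with data $(0,\psi)$. The solution of $\cP v=f$ with data $(\phi,\psi)$ is
\begin{equation}\label{duh}
v(t)=v^{lin}(t)+\int_0^tK(t-s)f(s)\,ds,\qquad v^{lin}=\partial_tK\phi+K(\psi-\nu\Delta\phi).
\end{equation}
Given a periodic solution $u_{per}$, set $a=\nabla u_{per}$ and
\[
Q(a,v)=\mathcal B(a,\nabla^2v)+\mathcal B(\nabla v,\nabla a).
\]
The perturbation $v=u-u_{per}$ then solves
\begin{equation}\label{pert}
\cP v=G:=Q(a,v)+F(v),\qquad(v,\partial_tv)(0)=(\phi,\psi).
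\end{equation}
We write $\mathbf v=(v,\partial_tv)$. All equations are understood in the sense of distributions.

\subsection{Statements of main results}
We begin with existence and regularity.

\begin{thm}\label{T1}
There is $\varepsilon_0>0$ such that, if $g\in L^1_{per}(\R;B^{s_c})$ and $[g]\le\varepsilon_0$, then \eqref{eq} has a $T$-periodic solution with $(\nabla u_{per},\partial_tu_{per})\in C_{per}(\R;B^{n/2}\times B^{s_c})$ and
\[
\|\nabla u_{per}\|_{\cA^{n/2}}+\|\nabla\tilde u_{per}\|_{\cA^{s_c}}+\sup_t\|\partial_tu_{per}(t)\|_{B^{s_c}}\le C[g].
\]
Up to an additive constant, it is the only periodic solution in this class such that $\sup_t\|\nabla u(t)\|_{B^{n/2}}\le C\varepsilon_0$. Moreover the following hold, with $\varepsilon_0$ depending on $\sigma$ and $q$ respectively.

\noindent{\rm(i)} If $1-n/2<\sigma\le\theta$ and $\bar g\in B^{\sigma-1}$, then $\|\nabla u_{per}\|_{\cA^\sigma}\le C[g]_\sigma$.

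\noindent{\rm(ii)} If $2\le q<\infty$ and $\nabla g\in L^1(0,T;L^q)$, then $\nabla^3u_{per},\nabla\partial_tu_{per}\in L^\infty(\R;L^q)$.
\end{thm}

The next theorem is the stability result. For integrable data we put
\[
D=\|(\phi,\psi)\|_E+\|\nabla\phi\|_1+\|\psi\|_1 .
\]
This quantity is never assumed to be small.

\begin{thm}\label{T2}
There is $\varepsilon_1>0$ such that, if $\delta:=[g]_\theta+\|(\phi,\psi)\|_E\le\varepsilon_1$, then \eqref{pert} has a unique solution with $\mathbf v\in C([0,\infty);E)$. It has the following properties for $0\le s\le\theta$.

\noindent{\rm(i)} If $\|(\phi,\psi)\|_{E^s}<\infty$, which is automatic for $s\ge s_c$, then
\[
\sup_{t\ge0}\|\mathbf v(t)\|_{E^s}\le C\|(\phi,\psi)\|_{E^s},\qquad\lim_{t\to\infty}\|\mathbf v(t)\|_{E^s}=0 .
\]

\noindent{\rm(ii)} If $D<\infty$, then
\begin{gather}
\|\mathbf v(t)\|_{E^s}\le CD(1+t)^{-\frac n4-\frac s2},\label{L2up}\\
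\liminf_{t\to\infty}t^{\frac n4}\big(\|\nabla v(t)\|_2+\|\partial_tv(t)\|_2\big)\ge c\Big|\int_{\R^n}\psi\,dx\Big|-C\delta D.\label{L2low}
\end{gather}
\end{thm}

The right side of \eqref{L2low} is positive for small multiples of any fixed datum with $\int\psi\ne0$, provided $[g]_\theta$ is small enough. Hence the rate $t^{-n/4}$ is attained.

Under a stronger condition on $\bar g$ we obtain the rates of the diffusion wave.

\begin{thm}\label{T3}
Let $0<\sigma<(n-1)/4$. There is $\varepsilon_2>0$ such that, if $[g]_\sigma+\|(\phi,\psi)\|_E\le\varepsilon_2$ and $D<\infty$, then
\begin{align}
\|\nabla v(t)\|_q&\le C(D+D^2)(1+t)^{-d+\frac\kappa q},&&2\le q\le\infty,\label{dw1}\\
\|\mathbf v(t)\|_{E^s}&\le C(D+D^2)(1+t)^{-\frac n4-\frac s2},&&0\le s\le\kappa.\label{dw2}
\end{align}
Suppose in addition that $n=3$, $2\le q\le5/2$, $\nabla g\in L^1(0,T;L^q)$ and $\nabla^3\phi,\nabla\psi\in L^q$. Then
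\begin{equation}\label{dw3}
\|\nabla^3v(t)\|_q\le C_*(1+t)^{-3+\frac5{2q}},\qquad
\||\nabla|^\gamma\partial_tv(t)\|_q\le C_*(1+t)^{-2+\frac5{2q}-\frac\gamma2}
\end{equation}
for $0\le\gamma\le1$. Here $C_*$ depends on $D$ and on these additional norms, which may be large.
\end{thm}

Bernstein's inequality gives $[g]_\sigma\lesssim[g]+\|\bar g\|_p$ when $\sigma\le\theta$, $p\ge1$ and $n/p>n/2+1-\sigma$. This yields the table in the introduction. The hypotheses of \cite[Theorem 2.2]{KT} imply those of Theorem \ref{T3}, and the decay rates stated there follow from \eqref{dw1} and \eqref{dw3}.

For $n=3$, Theorem \ref{T2} asks that $\bar g$ be small in $\dot B^0_{2,1}$. Our last theorem shows that this space cannot be replaced by $L^2=\dot B^0_{2,2}$.

\begin{thm}\label{T4}
Let $n=3$, $F(u)=\curl((\dv u)\partial_1u)$, $\varepsilon>0$, and let $m\ge3$ be an integer. In each of the cases below there are a time independent force $g$ with $[g]\le\varepsilon_0$ and a pair $(\phi,\psi)\in E^0$ as described, such that the solution of \eqref{pert} issuing from any nonzero multiple of $(\phi,\psi)$ is global and unbounded in the sense indicated.

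\noindent{\rm(i)} $\|g\|_{H^m}<\varepsilon$, $\ \nabla\phi,\psi\in B^0\cap H^m$, and $\sup_{t\ge0}\|\nabla v(t)\|_2=\infty$.

\noindent{\rm(ii)} For any given $0<s<1/2$: $\|g\|_{\dot H^s\cap\dot H^m}<\varepsilon$, $\ \nabla\phi,\psi\in L^1\cap H^m$, and $\sup_{t\ge0}\|\nabla v(t)\|_\infty=\infty$.
\end{thm}

By (i), Theorem \ref{T2} is false for small forces in $L^p\cap B^{1/2}$ whenever $p\ge2$. By (ii) and the Sobolev embedding, for $p>2$ even integrable perturbations can produce unbounded strain.

\section{Preliminaries}

We first describe the dissipation on each dyadic block. Put
\[
\rho_j=\min\{4^j,1\},\qquad e_j(t)=e_j[v](t)=\|\partial_tv_j(t)\|_2+(2^j+4^j)\|v_j(t)\|_2 .
\]

\begin{lem}\label{Lblock}
If $\cP v=f$ and $t\ge t_0$, then
\begin{equation}\label{block}
e_j(t)\lesssim e^{-c\rho_j(t-t_0)}e_j(t_0)+\int_{t_0}^te^{-c\rho_j(t-s)}\|f_j(s)\|_2\,ds .
\end{equation}
\end{lem}

\begin{proof}
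By \eqref{scalar} it suffices to consider $y''+\nu r^2y'+\alpha^2r^2y=\hat f$ with $r=|\xi|$. The quantity
\[
\mathcal H=|y'|^2+|y'+\nu r^2y|^2+2\alpha^2r^2|y|^2
\]
is comparable to $|y'|^2+(r^2+r^4)|y|^2$, and
\begin{equation}\label{lyap}
\mathcal H'+2\nu r^2(|y'|^2+\alpha^2r^2|y|^2)=2\operatorname{Re}\langle\hat f,2y'+\nu r^2y\rangle .
\end{equation}
The second term on the left is at least $c\min\{r^2,1\}\mathcal H$. Plancherel's theorem and Duhamel's formula finish the proof.
\end{proof}

Fix an integer $J\ge1$ with $\nu2^{1-J}\le\alpha$ for both speeds $\alpha$. We write $f_L=f_{\le-J}$ and $f_H=f-f_L$. For $j\le-J$, let $S_j(t,x)$ be the kernel of $(\nabla,\partial_t)\Delta_jK(t)$.

\begin{lem}\label{Lker}
For $j\le-J$ and $t\ge0$ we have $|S_j|+2^{-j}|\partial_tS_j|\lesssim\Gamma_j$, where
\[
\Gamma_j(t,x)=\omega_j(t)\sum_\alpha\big(1+2^j\big||x|-\alpha t\big|\big)^{-n-1},\qquad
\omega_j(t)=2^{jn}(1+2^jt)^{-\theta}e^{-c4^jt}.
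\]
\end{lem}

\begin{proof}
The characteristic roots are $-\nu r^2/2\pm i\alpha r(1-\nu^2r^2/4\alpha^2)^{1/2}$. Hence both symbols are finite sums of terms $e^{\pm i\alpha t|\xi|}q(t,2^{-j}\xi)$, where $q$ is supported in a fixed annulus and each of its derivatives in the second variable is $O(e^{-c4^jt})$. Put $y=2^jx$ and $\tau=2^j\alpha t$, and use polar coordinates. By stationary phase, the angular integral at radius $r$ is a sum of $e^{\pm ir|y|}$ times symbols of order $-\theta$. Integration by parts in $r$ bounds the kernel by
\[
C_N2^{jn}e^{-c4^jt}(1+|y|)^{-\theta}(1+||y|-\tau|)^{-N}
\]
for every $N$. It remains to use $1+\tau\le(1+|y|)(1+||y|-\tau|)$.
\end{proof}

\begin{lem}[cf.\ \cite{Ponce,Shibata}, {\cite[Lemma 3.1]{KT}}]\label{Lhigh}
For $1<q<\infty$ and $t\ge0$,
\[
\|\nabla^2K(t)f_H\|_q+\|\partial_tK(t)f_H\|_q\lesssim e^{-ct}\|f\|_q .
\]
\end{lem}

This follows from Mikhlin's theorem in any dimension. Indeed, the symbols are smooth and decay exponentially on compact subsets of $\R^n\setminus\{0\}$. For large $r$ the roots are symbols of the form $-\alpha^2/\nu+O(r^{-2})$ and $-\nu r^2+O(1)$.

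We also use the standard product and Gagliardo--Nirenberg inequalities
\begin{align}
\|fh\|_{B^s}&\lesssim\|f\|_{B^{n/2}}\|h\|_{B^s},&&-n/2<s\le n/2,\label{prod}\\
\|\nabla f\|_{2q}^2&\lesssim\|f\|_\infty\|\nabla^2f\|_q,&&2\le q<\infty,\label{GN1}\\
\|\nabla^kf\|_q&\lesssim\|f\|_\infty^{1-2/q}\|f\|_{\dot H^{kq/2}}^{2/q},&&2\le q<\infty,\ k=0,1,2;\label{GN2}
\end{align}
see \cite[Chapter 2]{BCD}. Finally, suppose that $h(t,x)$ has spatial spectrum in $|\xi|\lesssim2^j$. Young's inequality in mixed norms gives the Bernstein inequalities
\begin{equation}\label{bern}
2^{-j\theta}\|h\|_{L^\infty_xL^2_t}\lesssim\|h\|_{L^\infty_{(i)}}\lesssim2^{j/2}\|h\|_{L^2L^2}\lesssim2^j\|h\|_{L^1_{(i)}}\lesssim2^{j(1+\theta)}\|h\|_{L^1_xL^2_t}.
\end{equation}
On functions with spectrum in $|\xi|\approx2^j$, a smooth homogeneous multiplier of degree $k$ has norm $O(2^{jk})$ in each of these spaces.

\section{Linear estimates}

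\subsection{The time periodic problem}

\begin{prop}\label{Pper}
Let $f\in L^1_{per}(\R;B^{s_c})$. Up to a constant, $\cP u=f$ has a unique periodic solution with $(\nabla u,\partial_tu)\in C_{per}(\R;B^{n/2}\times B^{s_c})$. It satisfies
\begin{equation}\label{per}
\|\nabla\bar u\|_{B^\sigma}\lesssim\|\bar f\|_{B^{\sigma-1}},\qquad
\|\nabla\tilde u\|_{\cA^\sigma}+\sup_t\|\partial_tu\|_{B^{s_c}}\lesssim[f]\qquad(|\sigma-s_c|\le1).
\end{equation}
\end{prop}

\begin{proof}
By \eqref{block}, the only periodic solution on the $j$-th block is $u_j=\int_{-\infty}^tK(t-s)f_j(s)\,ds$. Averaging the equation gives $\cL\bar u_j=\bar f_j$, which proves the first estimate. We claim that, with time norms taken over one period,
\begin{equation}\label{per2}
\|\partial_tu_j\|_{L^\infty L^2}+(1+4^j)\|\partial_tu_j\|_{L^1L^2}\lesssim\|f_j\|_{L^1L^2}.
\end{equation}
Both $\tilde u_j$ and $\partial_tu_j$ have mean zero, and $\cP\tilde u_j=\tilde f_j$. Therefore
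\[
\|\partial_tu_j\|_{L^\infty L^2}\le\|\partial_t^2u_j\|_{L^1L^2}\lesssim\|f_j\|_{L^1L^2}+4^j\|\partial_tu_j\|_{L^\infty L^2}.
\]
This proves \eqref{per2} for $j\le-j_0$, where $j_0$ is a large constant.

For $j>-j_0$, \eqref{block} gives $\sup_te_j[u]\lesssim\|f_j\|_{L^1L^2}$. Since $\partial_tu_j$ solves a heat equation with source $f_j-\cL u_j$, we have
\[
\|\partial_tu_j(t)\|_2\le\int_{-\infty}^te^{-c4^j(t-s)}\|f_j-\cL u_j\|_2\,ds .
\]
Integration over a period gives \eqref{per2}.

Now $\sup_t|\nabla\tilde u_j|\le\int_0^T|\nabla\partial_tu_j|\,dt$, so that $\|\nabla\tilde u_j\|_*\lesssim2^{-|j|}\|f_j\|_{L^1L^2}$. Summation in $j$ yields \eqref{per} for $u=\sum_j(u_j-\bar u_j(0))$. The series for $\nabla u$ and $\partial_tu$ converge uniformly in $t$, which gives the continuity.
\end{proof}

\subsection{Local smoothing estimates}
For a time interval $I$, define
\begin{align*}
\|v\|_{X_j(I)}&=\|e_j\|_{L^\infty(I)}+\rho_j^{1/2}\|e_j\|_{L^2(I)}+\sum_i\|\partial_iv_j\|_{L^\infty_{(i)}},\\
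\|f\|_{N_j(I)}&=\inf_{f=f'+f''+f'''}\Big\{\|f'\|_{L^1L^2}+\rho_j^{-1/2}\|f''\|_{L^2L^2}+\sum_i\|f'''\|_{L^1_{(i)}}\Big\}.
\end{align*}
For $j>0$ we omit the sums over $i$ and require $f'''=0$.

\begin{prop}\label{Psm}
Let $I$ have left endpoint $t_0$. If $\cP v_j=f$ on $I$, then
\begin{equation}\label{sm1}
\|v\|_{X_j(I)}\lesssim e_j(t_0)+\|f\|_{N_j(I)}.
\end{equation}
If $j\le0$ and $\cP v_j=f+\partial_th$, where $h$ is absolutely continuous with values in $L^2$, then
\begin{equation}\label{sm2}
\|v\|_{X_j(I)}\lesssim e_j(t_0)+\|f\|_{N_j(I)}+\|h\|_{L^\infty L^2}+2^j\sum_i\|h\|_{L^1_{(i)}}.
\end{equation}
The constants do not depend on $j$ or $I$.
\end{prop}

\begin{proof}
By \eqref{block} and Young's inequality in time, the data and the sources $f'$, $f''$ contribute correctly to the two norms of $e_j$. This settles the case $j>0$.

Let $j\le0$. After applying a slightly wider projection and the Helmholtz projections, we may assume that all functions have spectrum in $|\xi|\approx2^j$ and that $\cP$ is the scalar operator \eqref{scalar}. We extend the sources by zero, and write $\mathcal Kh=\int_{-\infty}^tK(t-s)h(s)\,ds$.

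\emph{Step 1.} For $h\in L^1_{(i)}$ and $V=\mathcal Kh$ we show that, on the whole time axis,
\begin{equation}\label{lat}
\|\partial_iV\|_{L^\infty_{(i)}}+2^{-j}\|\partial_i\partial_tV\|_{L^\infty_{(i)}}\lesssim\|h\|_{L^1_{(i)}}.
\end{equation}
By \eqref{bern} and \eqref{block}, the functions $h$, $V$, $\partial_tV$ lie in $L^2(\R^{1+n})$. The space-time symbol of $\cP$ is
\[
(\alpha^2+i\nu\tau)(\xi_i^2+\zeta^2),\qquad\zeta^2=|\xi'|^2-\frac{\tau^2}{\alpha^2+i\nu\tau}.
\]
For $\tau\ne0$ the number $\zeta^2$ is not real, so we can take $\operatorname{Re}\zeta>0$. The operator $\partial_i(\zeta^2-\partial_i^2)^{-1}$ has kernel $-\frac12\operatorname{sgn}(x_i)e^{-\zeta|x_i|}$. Hence
\[
|\mathcal F_{t,x'}\partial_iV(\tau,x_i,\xi')|\le\frac1{2\alpha^2}\int_\R|\mathcal F_{t,x'}h(\tau,y,\xi')|\,dy .
\]
Plancherel's theorem and Minkowski's inequality now bound the first term of \eqref{lat}, and also the part $|\tau|\le C2^j$ of the second. For $|\tau|>C2^j$ with $C$ large, the symbol has modulus at least $\tau^2/2$. The corresponding part of $2^{-j}\partial_i\partial_tV$ is then $O(2^{-j}\|h\|_{L^2L^2})$ in $L^2L^2$, and \eqref{bern} completes the proof of \eqref{lat}.

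\emph{Step 2.} Integrate \eqref{lyap} for $w=2^{-j}\partial_iV$, which solves $\cP w=2^{-j}\partial_ih$. By \eqref{lat}, the integral of the right side is bounded by
\[
C\|h\|_{L^1_{(i)}}\|2\partial_tw-\nu\Delta w\|_{L^\infty_{(i)}}\lesssim\|h\|_{L^1_{(i)}}^2 .
\]
Thus
\begin{equation}\label{laten}
\|(\partial_tw,2^jw)\|_{L^\infty L^2}+2^j\|(\partial_tw,2^jw)\|_{L^2L^2}\lesssim\|h\|_{L^1_{(i)}}.
\end{equation}
Since $f'''=\sum_i2^{-j}\partial_i(2^j\partial_i\Delta^{-1}f''')$, the estimates \eqref{lat} and \eqref{laten} control the contribution of $f'''$.

\emph{Step 3.} Taking adjoints in \eqref{laten} and reversing time, we obtain
\[
\|\partial_iK(\cdot)\psi\|_{L^\infty_{(i)}}+2^{-j}\|\partial_i\partial_tK(\cdot)\psi\|_{L^\infty_{(i)}}\lesssim\|\psi\|_2,\qquad
\|\partial_i\mathcal Kf''\|_{L^\infty_{(i)}}\lesssim2^{-j}\|f''\|_{L^2L^2},
\]
where the first estimate is over $t\ge0$. By \eqref{duh} and Minkowski's inequality, the first estimate controls the data and $f'$. The second controls $f''$. This proves \eqref{sm1}.

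\emph{Step 4.} The solution with source $\partial_th$ and zero data at $t_0$ is $\partial_tV-K(t-t_0)h(t_0)$, where $V=\mathcal Kh$. The last term is covered by \eqref{sm1}. The directional norms of $\partial_tV$ are bounded by \eqref{lat}. Finally, $\partial_t^2V=h-\cL V+\nu\Delta\partial_tV$ gives
\[
\|\partial_t^2V\|_2+2^j\|\partial_tV\|_2\lesssim\|h\|_2+2^j\|(\partial_tV,2^jV)\|_2 .
\]
Step 2 and \eqref{bern} then yield \eqref{sm2}.
\end{proof}

\section{Existence and regularity}

We prove Theorem \ref{T1}. For $\nabla u\in C_{per}(\R;B^{n/2})$, let $\Phi[u]$ be the solution given by Proposition \ref{Pper} with $f=F(u)+g$. By \eqref{prod},
\[
\|F(u)-F(u')\|_{B^{s_c}}\lesssim(\|\nabla u\|_{B^{n/2}}+\|\nabla u'\|_{B^{n/2}})\|\nabla(u-u')\|_{B^{n/2}}.
\]
By \eqref{per} with $\sigma=n/2$, the map $\nabla u\mapsto\nabla\Phi[u]$ is therefore a contraction on the ball of radius $C\varepsilon_0$, and it preserves the ball of radius $C[g]$. This gives existence and uniqueness. The stated bound follows from \eqref{per}.

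Let $u^{(0)}=0$ and $u^{(N+1)}=\Phi[u^{(N)}]$. In case (i), \eqref{per} and \eqref{prod} with $s=\sigma-1$ give
\[
\|\nabla u^{(N+1)}\|_{\cA^\sigma}\le C[g]_\sigma+C\varepsilon_0\|\nabla u^{(N)}\|_{\cA^\sigma}.
\]
The iterates are thus bounded by $2C[g]_\sigma$, and so is their limit.

In case (ii), \eqref{GN1} gives $\|\nabla F(u)\|_q\lesssim\|\nabla u\|_\infty\|\nabla^3u\|_q$. We apply Bernstein's inequality to the low frequency part and Lemma \ref{Lhigh} to the high frequency part. This yields
\[
\|(\nabla^3,\nabla\partial_t)u^{(N+1)}\|_{L^\infty L^q}\le C[g]+C\|\nabla g\|_{L^1(0,T;L^q)}+C\varepsilon_0\|\nabla^3u^{(N)}\|_{L^\infty L^q},
\]
and we conclude in the same way.\qed

\section{Stability}

In this section we prove Theorem \ref{T2}. By Theorem \ref{T1},
\begin{equation}\label{abound}
\|a\|_{\cA^\theta}+\|a\|_{\cA^{n/2}}+\|\tilde a\|_{\cA^{s_c}}\lesssim\delta .
\end{equation}

\subsection{Estimates of the interaction terms}
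On an interval $I$ put
\[
y_k=\|v\|_{X_k(I)},\qquad z_k=\|\nabla^2v_k\|_{L^2L^2},\qquad\|v\|_{\cX^s(I)}=\sum_km_k^sy_k .
\]
Then $\|\nabla^2v_k(t)\|_2\lesssim\rho_k^{1/2}e_k(t)$ and $z_k\lesssim y_k$. By \eqref{bern},
\begin{equation}\label{Linf}
\|\nabla v_k\|_{L^\infty_xL^2_t}+2^{-k}\|\nabla^2v_k\|_{L^\infty_xL^2_t}\lesssim m_k^\theta y_k .
\end{equation}
Let $A_l(x)$ be the convolution of $\sup_t|a_l|$ with $2^{ln}(1+2^l|x|)^{-n-1}$. Then $|a_l|+2^{-l}|\nabla a_l|\lesssim A_l$, and Young's inequality gives
\begin{equation}\label{Al}
\|A_l\|_2+2^{-l\theta}\|A_l\|_{L^2_{x_i}L^\infty_{x'}}+2^{-ln/2}\|A_l\|_\infty\lesssim\|a_l\|_* .
\end{equation}
In particular,
\begin{equation}\label{Al2}
\sum_l\|A_l\|_{L^2_{x_i}L^\infty_{x'}}\lesssim\delta,\qquad\sum_{l\le j+5}\|A_l\|_\infty\lesssim\delta\min\{1,2^{j/2}\}.
\end{equation}
We write $\sa_k=\sum_{|l-k|\le3}\|a_l\|_*$. Considering the supports in frequency, we have $\Delta_jQ(a,v)=\Delta_j(Q_j^1+Q_j^2+Q_j^3)$, where
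\[
Q_j^1=\sum_{|l-j|\le3}Q(a_l,v_{\le j-3}),\quad
Q_j^2=\sum_{\substack{l\le j+5\\|k-j|\le2}}Q(a_l,v_k),\quad
Q_j^3=\sum_{\substack{k\ge j+3\\|l-k|\le3}}Q(a_l,v_k).
\]

\begin{lem}\label{Llin}
Uniformly in $I$ and $0\le s\le\theta$,
\begin{gather}
\|Q_j^1\|_{L^2L^2}\lesssim2^j\sa_j\sum_{k\le j}m_k^\theta y_k,\label{Q1}\\
\|\Delta_jQ_j^2\|_{N_j}\lesssim\delta\sum_{|k-j|\le2}z_k,\label{Q2}\\
\|Q_j^3\|_{L^1_xL^2_t}\lesssim\sum_{k>j}\sa_kz_k,\qquad\|\Delta_jQ_j^3\|_{N_j}\lesssim\delta\sum_{k>j}2^{(j-k)\theta}z_k,\label{Q3}\\
\sum_jm_j^s\|\Delta_jQ(a,v)\|_{N_j}\lesssim\delta\|v\|_{\cX^s}.\label{Qsum}
\end{gather}
\end{lem}

\begin{proof}
We have $|Q(a_l,v_k)|\lesssim A_l(|\nabla^2v_k|+2^l|\nabla v_k|)$. Thus \eqref{Q1} follows from \eqref{Linf} and \eqref{Al}.

For \eqref{Q2} we use \eqref{Al2}, together with $\|A_lh\|_{L^1_{(i)}}\le\|A_l\|_{L^2_{x_i}L^\infty_{x'}}\|h\|_{L^2L^2}$ if $j\le0$, and with $\|A_lh\|_{L^2L^2}\le\|A_l\|_\infty\|h\|_{L^2L^2}$ if $j>0$.

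The first estimate in \eqref{Q3} is the Cauchy--Schwarz inequality in $x$. By \eqref{bern}, passing from $L^1_xL^2_t$ to $N_j$ costs $2^{j\theta}$ if $j\le0$ and $2^{jn/2}$ if $j>0$. Since $\sa_k\lesssim\delta\min\{2^{-k\theta},2^{-kn/2}\}$, the second estimate follows.

The weight $m_j^s$ is nondecreasing in $j$, so \eqref{Q2} and \eqref{Q3} can be summed. The ratio $m_j^s/m_j^\theta$ is nonincreasing, so \eqref{Q1} gives
\[
\sum_jm_j^s\rho_j^{-1/2}\|Q_j^1\|_{L^2L^2}\lesssim\Big(\sum_jm_j^\theta\rho_j^{-1/2}2^j\sa_j\Big)\|v\|_{\cX^s}.
\]
Here $m_j^\theta\rho_j^{-1/2}2^j=\max\{2^{j\theta},2^{jn/2}\}$, and \eqref{abound} yields \eqref{Qsum}.
\end{proof}

The form $Q(\nabla v',v)$ is symmetric in $v'$ and $v$, and $F(v)=\frac12Q(\nabla v,v)$.

\begin{lem}\label{Lnl}
Let $z_k'$ be defined from $v'$ as $z_k$ is from $v$. Uniformly in $I$,
\begin{gather}
\|\Delta_jQ(\nabla v',v)\|_{L^1L^2}\lesssim\sum_{k\ge j-3}2^{(j-k)n/2}\big(\|v'\|_{\cX^{s_c}}z_k+\|v\|_{\cX^{s_c}}z_k'\big),\label{N1}\\
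\|\Delta_jF(v)\|_{L^1L^2}\lesssim2^{jn/2}\|v\|_{\cX^{s_c}}\sup_k2^{-kn/2}z_k .\label{N2}
\end{gather}
\end{lem}

\begin{proof}
By symmetry, consider $\Delta_jQ(\nabla v_l',v_k)$ with $l\le k$. It vanishes unless either $|k-j|\le3$, or $k>j+3$ and $l\ge k-3$. In the first case we estimate the derivatives of $v'_l$ in $L^2L^\infty$. In the second we estimate the product in $L^1L^1$. In both cases, Bernstein's inequality bounds the $L^1L^2$ norm by $C2^{(j-k)n/2}2^{ls_c}z_l'z_k$. Summing over the admissible pairs $(l,k)$ gives both estimates.
\end{proof}

\subsection{Proof of stability of the time periodic solution}
Let $\Psi[v]$ be the right side of \eqref{duh} with $f=Q(a,v)+F(v)$. By \eqref{sm1}, \eqref{Qsum} and \eqref{N1}, on $I=[0,\infty)$ we have
\begin{align*}
\|\Psi[v]\|_{\cX^s}&\le C\|(\phi,\psi)\|_{E^s}+C(\delta+\|v\|_{\cX^{s_c}})\|v\|_{\cX^s},\\
\|\Psi[v]-\Psi[v']\|_{\cX^{s_c}}&\le C(\delta+\|v\|_{\cX^{s_c}}+\|v'\|_{\cX^{s_c}})\|v-v'\|_{\cX^{s_c}}.
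\end{align*}
For small $\delta$, the iterates starting from $0$ converge in $\cX^{s_c}$ to a solution with $\mathbf v\in C([0,\infty);E)$. Applying the first inequality to the iterates, we obtain
\begin{equation}\label{glob}
\|v\|_{\cX^s([0,\infty))}\lesssim\|(\phi,\psi)\|_{E^s},\qquad0\le s\le\theta .
\end{equation}
Uniqueness in $C([0,\infty);E)$ follows from \eqref{block}, \eqref{prod} and Gronwall's inequality.

Let $0\le t<t_*\le\infty$ and $Y_s(t)=\|v\|_{\cX^s([t,t_*))}$. We start Duhamel's formula at time $t/2$. Then \eqref{block}, \eqref{sm1}, \eqref{Qsum} and \eqref{N1} give
\begin{equation}\label{tail}
Y_s(t)\le C\sum_jm_j^se^{-c\rho_jt}e_j(t/2)+C\delta Y_s(t/2).
\end{equation}
Take $t_*=\infty$. The sum tends to zero by \eqref{glob} and dominated convergence. Since $Y_s$ is finite and nonincreasing, and $C\delta<1$, its limit is zero. This proves part (i).

\subsection{Decay of integrable perturbations}\label{sdec}
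Assume $D<\infty$. Then $e_j(0)\lesssim2^{jn/2}D$ for $j\le0$, so the data belong to $E^0$. Fix $t_*<\infty$, take all time norms over $[0,t_*)$ unless stated otherwise, and put
\[
M=\sup_{j\le0}2^{-jn/2}y_j+\sum_{j>0}2^{js_c}y_j .
\]
We first check that $M$ is finite. The norm $\|\mathbf v(t)\|_{E^0}$ is bounded and $\sa_k\rho_k^{1/2}\lesssim1$. Hence $F(v)$ and $Q_j^3$ are bounded in $L^\infty L^1$, uniformly in $j$. By \eqref{Al2}, $Q_j^1+Q_j^2$ is $O(2^{3j/2})$ in $L^\infty L^2$ for $j\le0$. So $\|G_j\|_{L^1L^2}=O(2^{jn/2})$, and \eqref{sm1} gives $M<\infty$.

We now prove that $M\lesssim D$, uniformly in $t_*$.

\emph{Step 1: decay in terms of $M$.} The sum in \eqref{tail} is at most $CM(1+t)^{-n/4-s/2}$. We multiply by $(1+t)^{n/4+s/2}$, take the supremum over $t<t_*$, and absorb the last term. This gives
\begin{equation}\label{YM}
Y_s(t)\lesssim M(1+t)^{-\frac n4-\frac s2},\qquad0\le s\le\theta .
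\end{equation}
For $j\le0$, the case $s=\theta$ and the definition of $M$ imply
\begin{equation}\label{YM2}
\sum_{k\le j}2^{k\theta}\|v\|_{X_k([t,t_*))}\lesssim M2^{j\kappa}(1+4^jt)^{-\kappa/2}.
\end{equation}
Suppose that a function $h$ satisfies $\|h\|_{L^2(t,t_*)}\le A(1+t/t_0)^{-\kappa/2}$ for all $t$. Since $\kappa>1$, a dyadic decomposition in time gives $\|h\|_{L^1(0,t_*)}\lesssim At_0^{1/2}$. We apply this to \eqref{YM2} and \eqref{Q1}, and to \eqref{YM} for positive frequencies $k$. The result is
\begin{equation}\label{L1t}
\|\nabla^2v_k\|_{L^1L^2}\lesssim2^{ks_c}M\quad(k\in\mathbb Z),\qquad\|Q_j^1\|_{L^1L^2}\lesssim\delta2^{jn/2}M\quad(j\le0).
\end{equation}
For $j\le0$, \eqref{Al2} and \eqref{L1t} give
\[
\|Q_j^2\|_{L^1L^2}\lesssim\delta2^{j/2}2^{js_c}M,\qquad
\|Q_j^3\|_{L^1L^1}\lesssim\sum_{k>j}\sa_k2^{ks_c}M\lesssim\delta2^{-j/2}M .
\]
Together with \eqref{N2}, these estimates yield
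\begin{equation}\label{crude}
\|G_j\|_{L^1L^2}\lesssim\delta2^{j\theta}M,\qquad j\le0 .
\end{equation}

\emph{Step 2: integration by parts in time.} The bound \eqref{crude} misses the required one by a factor $2^{j/2}$. To recover this factor in $Q_j^3$, we use the equation in the form
\[
v_k=\cL^{-1}G_k-\partial_tp_k,\qquad p_k:=\cL^{-1}(\partial_tv_k-\nu\Delta v_k).
\]
Note that $\|\nabla^2p_k(t)\|_2\lesssim e_k(t)$. Since $\bar a$ does not depend on $t$, we have $Q_j^3=R_j+\partial_tU_j$ with
\begin{align*}
R_j&=\sum_{k>0}Q(a_l,v_k)+\sum_{k\le0}Q(\tilde a_l,v_k)+\sum_{k\le0}Q(\bar a_l,\cL^{-1}G_k),\\
U_j&=-\sum_{k\le0}Q(\bar a_l,p_k).
\end{align*}
All these sums are restricted to $k\ge j+3$ and $|l-k|\le3$.

By \eqref{abound} and \eqref{L1t}, the first two sums in $R_j$ are $O(\delta M)$ in $L^1L^1$. By \eqref{crude}, the third is bounded by $C\sum_k\sa_k\delta2^{k\theta}M\lesssim\delta M$. Moreover,
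\[
\|U_j\|_{L^\infty L^1}\lesssim\sum_{k\le0}\sa_k2^{kn/2}M,\qquad
\|U_j\|_{L^1_xL^2_t}\lesssim\sum_{j<k\le0}\sa_k2^{-k}2^{kn/2}M .
\]
Consequently,
\begin{equation}\label{NF}
\|R_j\|_{L^1L^1}+\|U_j\|_{L^\infty L^1}+2^{j/2}\|U_j\|_{L^1_xL^2_t}\lesssim\delta M,\qquad j\le0 .
\end{equation}

\emph{Step 3: conclusion.} Apply \eqref{sm2} to $v-v^{lin}$ with $h=\Delta_jU_j$. We estimate $Q_j^1$, $Q_j^2$ and $F(v)$ by \eqref{Q1}, \eqref{Q2} and \eqref{N2}. We estimate $R_j$ and $U_j$ by \eqref{NF} and Bernstein's inequalities. This gives
\begin{equation}\label{diff}
\|v-v^{lin}\|_{X_j}\lesssim\delta2^{jn/2}M,\qquad j\le0 .
\end{equation}
We bound $v^{lin}$ by \eqref{sm1} and the blocks $j>0$ by \eqref{glob}, and obtain $M\le CD+C\delta M$. Hence $M\lesssim D$ uniformly in $t_*$, and \eqref{YM} proves \eqref{L2up}.

For the lower bound, let $t\ge1$ and choose $j\le0$ with $1/4<4^jt\le1$. For a free Fourier mode, $\mathcal E=|y'|^2+\alpha^2r^2|y|^2$ satisfies $\mathcal E'\ge-2\nu r^2\mathcal E$. Therefore $e_j[v^{lin}](t)\ge c\|\psi_j\|_2$, and \eqref{diff} gives
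\[
\|\nabla v(t)\|_2+\|\partial_tv(t)\|_2\ge c\|\psi_j\|_2-C\delta D2^{jn/2}.
\]
As $j\to-\infty$, the quantity $2^{-jn/2}\|\psi_j\|_2$ tends to a positive constant times $|\int\psi|$. This proves \eqref{L2low} and completes the proof of Theorem \ref{T2}.\qed

\section{Diffusion wave estimates}

In this section we prove Theorem \ref{T3}. We now let $\delta=[g]_\sigma+\|(\phi,\psi)\|_E$. The estimates of Section 6 remain valid with $M\lesssim D$, and in addition $\|a\|_{\cA^\sigma}\lesssim\delta$. Fix $t_*<\infty$ and define
\begin{gather*}
\eta_j(t)=\sup_{t\le s\le t_*}e_j(s),\qquad W(t)=\sum_jm_j^\kappa\eta_j(t),\\
\Theta=\sup_{t\le t_*}(1+t)^d\big(W(t)+\|(\nabla,\partial_t)v_L(t)\|_\infty\big).
\end{gather*}
The number $\Theta$ is finite by \eqref{glob}. Since $\|\nabla v_H\|_\infty\lesssim W$, we have $\|\nabla v(t)\|_\infty\lesssim\Theta(1+t)^{-d}$. Our aim is the inequality
\begin{equation}\label{Theta}
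\Theta\le C(D+D^2)+C\delta\Theta .
\end{equation}

\subsection{Estimate of the weighted energy}
For $s\in[t,t_*]$, divide $[t/2,s]$ into intervals of length $\rho_j^{-1}$, starting from $s$; the last interval may be shorter. We apply \eqref{sm1} to the source on each interval, and \eqref{block} to the subsequent free evolution. Summing a geometric series, we find
\[
\eta_j(t)\lesssim e^{-c\rho_jt}e_j(t/2)+\sup_I\|G_j\|_{N_j(I)},
\]
where $I$ ranges over the subintervals of $[t/2,t_*]$ with $|I|\le\rho_j^{-1}$.

On such an interval $z_k\lesssim(\rho_k/\rho_j)^{1/2}\eta_k(t/2)$. We estimate $Q_j^1$ in $L^1L^2$ by means of $\|\nabla v\|_\infty$, and the other terms by \eqref{Q2}, \eqref{Q3} and \eqref{N1}. This gives
\[
\|G_j\|_{N_j(I)}\lesssim\rho_j^{-1}2^j\sa_j\Theta(1+t)^{-d}+\delta\sum_{k\ge j-3}2^{(j-k)\theta}(\rho_k/\rho_j)^{1/2}\eta_k(t/2).
\]
Since $\kappa-1\ge\theta$, we have $\sum_jm_j^\kappa\rho_j^{-1}2^j\sa_j\lesssim\delta$. The sequence $m_j^\kappa\rho_j^{-1/2}2^{j\theta}$ increases geometrically. Using also $M\lesssim D$ and $2d=\kappa+n/2$, we obtain
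\begin{equation}\label{West}
W(t)\lesssim(D+\delta\Theta)(1+t)^{-d}.
\end{equation}

\subsection{Low frequency estimates}
Let $j\le-J$. From the definition of $\Gamma_j$ in Lemma \ref{Lker} we read off
\begin{gather}
\|\Gamma_j(t)\|_1\lesssim(1+2^jt)^\theta e^{-c4^jt},\qquad\|\Gamma_j(t)\|_2\lesssim2^{jn/2}e^{-c4^jt},\label{G1}\\
\sup_x\|\Gamma_j(\cdot,x)\|_{L^r(t,\infty)}\lesssim2^{-j/r}\omega_j(t),\qquad r=1,2.\label{G2}
\end{gather}
Since $2d=n+\theta$, we also have
\begin{equation}\label{G3}
\sum_{j\le0}(1+4^jt)\big(\omega_j(t/2)+2^{2dj}e^{-c4^jt}\big)\lesssim(1+t)^{-d}.
\end{equation}
Put $I_0=[0,2^{-j}]$ and $I_\ell=[2^{\ell-1-j},2^{\ell-j}]$ for $\ell\ge1$. By \eqref{G1} and \eqref{G2},
\[
\Big\|\int_{I_\ell}\Gamma_j\,dt\Big\|_1\lesssim2^{\ell-j}2^{\ell\theta}e^{-c2^{\ell+j}},\qquad
\Big\|\int_{I_\ell}\Gamma_j\,dt\Big\|_\infty\lesssim2^{j(n-1)}2^{-\ell\theta}e^{-c2^{\ell+j}}.
\]
Interpolating and summing in $\ell$, we see that $\Gamma_j^*=\int_0^\infty\Gamma_j\,dt$ satisfies
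\begin{equation}\label{G4}
\|\Gamma_j^*\|_2+2^{jn}\|\Gamma_j^*\|_1\lesssim2^{j(\theta-1)}.
\end{equation}

We now estimate in $L^\infty$ each term of
\[
(\nabla,\partial_t)v_j(t)=(\nabla,\partial_t)v_j^{lin}(t)+\int_0^tS_j(t-s)*\big(F(v)+Q_j^1+Q_j^2+Q_j^3\big)(s)\,ds,
\]
and sum over $j\le-J$.

\emph{The free part and $F(v)$.} By \eqref{duh} and Lemma \ref{Lker}, the free part is $O(D\omega_j(t))$. By \eqref{L2up} with $s=0$ and $s=\theta$, we have $\|F(v(t))\|_1\lesssim D^2(1+t)^{-d}$. Since $d>1$, \eqref{G3} shows that these two terms contribute at most $C(D+D^2)(1+t)^{-d}$.

\emph{The terms $Q_j^1$ and $Q_j^2$.} We have $|Q_j^1|+|Q_j^2|\lesssim(A'+A'')V_j$, where
\[
A'=\sum_{2j<l\le j+5}A_l,\qquad A''=\sum_{l\le2j}A_l,
\]
and $V_j$ is the sum of $|\nabla^2w|+2^j|\nabla w|$ over $w=v_{\le j-3},v_{j-2},\dots,v_{j+2}$. By \eqref{Al} and Bernstein's inequality,
\begin{gather*}
\|A'\|_2+2^{-jn}\|A''\|_\infty\lesssim\delta2^{-2j\sigma},\\
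\|V_j(s)\|_\infty\lesssim2^j\Theta(1+s)^{-d},\qquad\|V_j(s)\|_2\lesssim2^{j(1+n/2)}D .
\end{gather*}
By \eqref{G4}, the integral over $[t/2,t]$ is at most
\[
C2^j\Theta(1+t)^{-d}\big(\|\Gamma_j^*\|_2\|A'\|_2+\|\Gamma_j^*\|_1\|A''\|_\infty\big)\lesssim\delta2^{j(\theta-2\sigma)}\Theta(1+t)^{-d}.
\]
This is summable because $2\sigma<\theta$.

On $[0,t/2]$ we use the Cauchy--Schwarz inequality. By \eqref{G2}, the part containing $A'$ is at most
\[
C2^{-j/2}\omega_j(t/2)\|A'\|_2\,t^{1/2}2^{j(1+n/2)}D\lesssim\delta D2^{j(\theta-2\sigma)}(4^jt)^{1/2}\omega_j(t/2).
\]
By \eqref{G1}, the part containing $A''$ is at most
\[
Ct\,2^{jn/2}e^{-c4^jt}\|A''\|_\infty2^{j(1+n/2)}D\lesssim\delta D2^{j(\theta-2\sigma)}(4^jt)2^{2dj}e^{-c4^jt}.
\]
By \eqref{G3}, both parts sum to $O(\delta D(1+t)^{-d})$.

\emph{The term $Q_j^3$.} On $[0,t/2]$ we write $Q_j^3=R_j+\partial_sU_j$ as in Subsection \ref{sdec} and integrate by parts in $s$. By Lemma \ref{Lker}, \eqref{G2} and \eqref{NF}, the result is at most
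\[
C\omega_j(t/2)\big(\|R_j\|_{L^1L^1}+\|U_j\|_{L^\infty L^1}+2^{j/2}\|U_j\|_{L^1_xL^2_t}\big)\lesssim\delta D\,\omega_j(t/2).
\]
This is again summed by \eqref{G3}.

On an interval $I\subset[t/2,t]$, \eqref{Q3} gives
\[
\|Q_j^3\|_{L^1_xL^2_t}\lesssim|I|^{1/2}W(t/2)\sum_{k>j}\frac{\sa_k\rho_k^{1/2}}{m_k^\kappa}\lesssim|I|^{1/2}\delta2^{j(1-\kappa-\sigma)}\Theta(1+t)^{-d}.
\]
We apply this on each set $[t/2,t]\cap(t-I_\ell)$. By \eqref{G2} and $\theta\ge1/2$,
\[
\sum_\ell|I_\ell|^{1/2}\sup_x\|\Gamma_j(\cdot,x)\|_{L^2(I_\ell)}\lesssim2^{j(n-1)}\sum_\ell2^{\ell(1/2-\theta)}e^{-c2^{\ell+j}}\lesssim|j|2^{j(n-1)}.
\]
So the integral over $[t/2,t]$ is at most $C\delta|j|2^{j(1/2-\sigma)}\Theta(1+t)^{-d}$. This is summable because $\sigma<1/2$.

Together with \eqref{West}, these estimates prove \eqref{Theta}.

\subsection{Proof of Theorem \ref{T3}}
For small $\delta$, \eqref{Theta} gives $\Theta\lesssim D+D^2$ uniformly in $t_*$. This proves \eqref{dw1} for $q=\infty$ and \eqref{dw2} for $s=\kappa$. The other cases follow by interpolation with the case $s=0$ of \eqref{L2up}.

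It remains to prove \eqref{dw3}. Let $n=3$, $2\le q\le5/2$ and $k=0,1,2$, so that $kq/2\le\kappa$. Then \eqref{GN2}, \eqref{dw2} and the bound for $\Theta$ give
\begin{equation}\label{lowq}
\|\nabla^k(\nabla,\partial_t)v_L(t)\|_q\le C_*(1+t)^{-2+\frac5{2q}-\frac k2}.
\end{equation}
By \eqref{GN1} and Theorem \ref{T1}(ii),
\[
\|\nabla G\|_q\lesssim(\|a\|_\infty+\|\nabla v\|_\infty)\|\nabla^3v\|_q+\|\nabla^2a\|_q\|\nabla v\|_\infty\le C\delta\|\nabla^3v\|_q+C_*\|\nabla v\|_\infty .
\]
Put $Z(t)=\|\nabla^3v_H(t)\|_q+\|\nabla\partial_tv_H(t)\|_q$. We use Lemma \ref{Lhigh}, \eqref{duh} and $\partial_tv^{lin}=\partial_tK\psi-\cL K\phi$ to get
\[
Z(t)\le C_*e^{-ct}+\int_0^te^{-c(t-s)}\big(C\delta Z+C\|\nabla^3v_L\|_q+C_*\|\nabla v\|_\infty\big)(s)\,ds .
\]
The same inequality holds between consecutive iterates of $\Psi$, and for the iterates the last two terms are bounded uniformly. Hence $Z$ is bounded. We can then insert \eqref{lowq} and \eqref{dw1}, and absorb the term $C\delta Z$. Since $3-\frac5{2q}\le2$, this yields $Z(t)\le C_*(1+t)^{-3+\frac5{2q}}$.

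Finally, $\|\partial_tv_H\|_q\lesssim Z$. Combining these bounds with \eqref{lowq} and interpolating in $\gamma$, we obtain \eqref{dw3}.\qed

\section{Instability}

In this section we prove Theorem \ref{T4}. We set $s=0$ in case (i). Let $\mathcal Z$ be the Banach space of real functions in $\dot H^{1+s}\cap\dot H^{1+m}$; it embeds in $B^{3/2}$. Let $\mathcal D\subset E^0$ be the Banach space of divergence free pairs $(\phi,\psi)$ with $\nabla\phi,\psi\in B^0\cap H^m$ in case (i), and with $\nabla\phi,\psi\in L^1\cap H^m$ in case (ii).

\subsection{Reduction to a linear equation}
For small $b\in\mathcal Z$, take $g=-(\lambda+2\mu)\nabla b$. The iterates in Section 5 do not depend on time, so neither does $u_{per}$. Since $\dv F(u)=0$, the function $\dv u_{per}-b$ is harmonic. It vanishes at infinity, and so $\dv u_{per}=b$.

If $\dv v=0$, then $F(u_{per}+v)-F(u_{per})=\curl(b\,\partial_1v)$. For such $v$, the problem \eqref{pert} is exactly
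\begin{equation}\label{Lb}
\partial_t^2v-\mu\Delta v-\nu\Delta\partial_tv=\curl(b\,\partial_1v).
\end{equation}
By \eqref{block} and \eqref{prod}, this linear equation is globally solvable in $C([0,\infty);E^0)$ for every $b\in\mathcal Z$. It preserves the condition $\dv v=0$. Thus, for small $b$ and data in $\mathcal D$, its solution is the unique solution of \eqref{pert}.

Suppose that $w$ solves \eqref{Lb} with an additional source $\curl f$, and put $\mathcal E=\|\partial_tw\|_2^2+\mu\|\nabla w\|_2^2$. Then
\[
\mathcal E'+2\nu\|\nabla\partial_tw\|_2^2\le2\|b\,\partial_1w+f\|_2\|\nabla\partial_tw\|_2 .
\]
It follows that
\begin{equation}\label{en}
\mathcal E(t)\le e^{C\|b\|_\infty^2t}\Big(\mathcal E(0)+C\int_0^t\|f\|_2^2\,dt'\Big).
\end{equation}

Define $|v|_\bullet=\|\nabla v\|_2$ in case (i), and $|v|_\bullet=\|\nabla v_{\le0}\|_\infty$ in case (ii). In case (ii) we have $|v|_\bullet\lesssim\min\{\|\nabla v\|_2,\|\nabla v\|_\infty\}$. Put
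\[
\mathcal N(b)=\sup\big\{|v(t)|_\bullet:\ t\ge0,\ v\text{ solves \eqref{Lb}},\ \|\mathbf v(0)\|_{\mathcal D}\le1\big\}.
\]

\subsection{Amplification in a thin tube}

\begin{lem}\label{Ltube}
There are $b_h\in C_0^\infty(\R^3)$ such that $\|b_h\|_{\mathcal Z}\to0$ and $\mathcal N(b_h)\to\infty$ as $h\to0$.
\end{lem}

\begin{proof}
Let $\Lambda=\log(1/h)$. Put $\ell=\Lambda^{1/2}$ in case (i) and $\ell=6\Lambda$ in case (ii), and set
\[
t_h=\ell h^{-2},\qquad L=(1+\sqrt\mu)t_h,\qquad\beta=\sqrt\mu(\nu+4).
\]
Take $\chi_1\in C_0^\infty(\R)$ equal to $1$ on $[-1,1]$. Take a smooth function $\chi_2$ equal to $1$ on $(-\infty,7/4]$ and to $0$ on $[15/8,\infty)$. With $x'=(x_2,x_3)$, define
\[
b_h(x)=\beta h\,\chi_1(x_1/L)\,\chi_2(\Lambda^{-1}\log|x'|).
\]
Then $b_h=\beta h$ in the tube $|x_1|\le L$, $|x'|\le h^{-7/4}$. Moreover,
\[
\|\nabla_{x'}b_h\|_2^2\lesssim\frac{h^2L}{\Lambda^2}\int_{h^{-7/4}}^{h^{-15/8}}\frac{dr}r\lesssim\frac\ell\Lambda,\qquad
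\|\partial_1b_h\|_2^2\lesssim h^2L^{-1}h^{-15/4}\lesssim h^{1/4}.
\]
Each further derivative gains at least a factor $h^{7/4}$. By interpolation,
\[
\|\nabla b_h\|_{\dot H^\gamma}\lesssim h^{7\gamma/4}(\ell/\Lambda)^{1/2},\qquad0\le\gamma\le m .
\]
Hence $\|b_h\|_{\mathcal Z}\to0$ in both cases.

We next solve \eqref{Lb} with the constant coefficient $b=\beta h$. Let $\mathbf e=(1,0,0)$. The Hermitian matrix $i\xi\times$ has the simple eigenvalue $|\xi|$. In a cone around $\mathbf e$, choose a smooth unit eigenvector $\pi(\xi)$ that is homogeneous of degree zero. It is orthogonal to $\xi$. The function $e^{t\Sigma+ix\cdot\xi}\pi(\xi)$ is a solution if
\[
\Sigma^2+\nu|\xi|^2\Sigma+\mu|\xi|^2=i\beta h\xi_1|\xi| .
\]
We take the root
\[
\Sigma(\xi)=-\frac{\nu|\xi|^2}2+i|\xi|\Big(\mu-\frac{\nu^2|\xi|^2}4-i\beta h\frac{\xi_1}{|\xi|}\Big)^{1/2}.
\]
Write $\xi=h\mathbf e+h^{3/2}\eta$ with $|\eta|\le1$. Expanding the square root and using $|\xi|-\xi_1=|\xi'|^2/(|\xi|+\xi_1)$, we find
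\[
\Sigma=i\sqrt\mu\,\xi_1+h^2q_h(\eta).
\]
Here $q_h$ is bounded in every $C^N$ uniformly for small $h$, and $\operatorname{Re}q_h\to-\nu/2+\beta/(2\sqrt\mu)=2$ uniformly. We may thus assume $1\le\operatorname{Re}q_h\le3$.

Fix a nonzero $\chi\in C_0^\infty(\{|\eta|<1\})$. Define the wave packet $v^0$ by
\[
\widehat{v^0}(t,\xi)=c_he^{t\Sigma(\xi)}\chi(\eta)\pi(\xi),
\]
where $c_h$ is chosen so that $\|\nabla v^0(0)\|_2=1$. Then $\|\nabla v^0(t_h)\|_2\ge e^\ell$. Integration by parts in $\eta$ gives, for every $N$,
\begin{equation}\label{packet}
|(\nabla,\partial_t)v^0(t,x)|\le C_Nh^{9/4}e^{4h^2t}\big(1+h^{3/2}|x+\sqrt\mu\,t\mathbf e|\big)^{-N}.
\end{equation}
In particular, the norm of $\mathbf v^0(0)$ in $\mathcal D$ is $O(1)$ in case (i) and $O(h^{-9/4})$ in case (ii).

For $t\le t_h$, the ball $|x+\sqrt\mu\,t\mathbf e|\le h^{-7/4}$ lies in the tube. Since $e^\ell\le h^{-6}$, \eqref{packet} shows that the $L^2$ norm of $\nabla v^0(t)$ outside this ball is $O(h^N)$ for every $N$.

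Let $v$ solve \eqref{Lb} with $b=b_h$ and the same data as $v^0$. Apply \eqref{en} to $w=v-v^0$, with $f=(b_h-\beta h)\partial_1v^0$. The exponential factor is at most $e^{C\ell}\le h^{-6C}$, so $\|\nabla(v-v^0)(t_h)\|_2\to0$.

In case (i) this gives $|v(t_h)|_\bullet\ge e^\ell-o(1)$. In case (ii), the ball has volume $Ch^{-21/4}$ and $v^0_{\le0}=v^0$, so that
\[
|v(t_h)|_\bullet\ge ch^{21/8}e^\ell-o(1)=ch^{-27/8}-o(1).
\]
In both cases the ratio of $|v(t_h)|_\bullet$ to the norm of the data tends to infinity. Passing to the real or the imaginary part of $v$ proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{T4}}
By \eqref{en}, for fixed data and fixed $t$, the quantity $|v(t)|_\bullet$ depends continuously on $b\in\mathcal Z$. Hence the sets $\{\mathcal N\le R\}$ are closed.

Suppose that one of them contains a ball centered at $b_*$. The norm of $\mathcal Z$ and the function $\mathcal N$ are translation invariant. Therefore, for small $h$ and all $y\in\R^3$,
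\[
\mathcal N\big(b_*(\cdot+y)+b_h\big)=\mathcal N\big(b_*+b_h(\cdot-y)\big)\le R .
\]
Let $v$ solve \eqref{Lb} with $b=b_h$. Since $b_*$ vanishes at infinity, dominated convergence gives $b_*(\cdot+y)\partial_1v\to0$ in $L^2(0,t;L^2)$ as $|y|\to\infty$. By \eqref{en}, the solutions with coefficient $b_*(\cdot+y)+b_h$ and the same data converge to $v$ in energy at time $t$. Hence $\mathcal N(b_h)\le R$ for all small $h$, which contradicts Lemma \ref{Ltube}.

By Baire's theorem, $\{\mathcal N=\infty\}$ is dense in $\mathcal Z$. Choose $b$ in this set so small that $g=-(\lambda+2\mu)\nabla b$ satisfies the required bounds. The uniform boundedness principle gives $(\phi,\psi)\in\mathcal D$ whose solution satisfies $\sup_t|v(t)|_\bullet=\infty$. Since \eqref{Lb} is linear, the same is true of every nonzero multiple of $(\phi,\psi)$. This proves Theorem \ref{T4}.\qed

\end{document}
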